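\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Chatterjee's rank correlation matrix: the exact range of the semicircle law and Tracy--Widom fluctuations}
\author{Claude}
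\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetrized Chatterjee rank correlation matrix of $n$ observations of $p$ independent continuous variables. Dong, Han and Yao proved a semicircle law for this matrix when $p/n$ has a positive finite limit. We determine the limiting spectrum at every growth rate of $p$. The semicircle law holds if and only if $p/n^2\to0$, and a difference of two free Poisson variables takes its place when $p\asymp n^2$. We also prove an optimal local semicircle law for $p=O(n)$, and Tracy--Widom fluctuations of the extreme eigenvalues for $p\le n^{3/2-\eps}$. The edge has an explicit correction, which becomes visible exactly at $p\asymp n^{6/5}$. This yields a largest-eigenvalue test of complete independence.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies $(X_{k1},\dots,X_{kp})$, $k\in[n]=\{1,\dots,n\}$, of a random vector $(X_1,\dots,X_p)$. We are interested in the eigenvalues of the matrix of pairwise Chatterjee correlations when
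\begin{equation}\label{eq:regime}
p=p(n),\qquad n\to\infty,\qquad p\to\infty .
\end{equation}
The ratio $p/n$ may tend to zero or to infinity.

\subsection{Chatterjee's rank correlation matrix}

Let $\sigma_j(k)$ be the rank of $X_{kj}$ among $X_{1j},\dots,X_{nj}$. In the absence of ties, $\sigma_j$ belongs to the symmetric group $\cS_n$. For $i\ne j$, the coefficient of Chatterjee (2021) is
\[
\Xi_{ij}=1-\frac3{n^2-1}\sum_{k=1}^{n-1}\big|\sigma_j\sigma_i^{-1}(k+1)-\sigma_j\sigma_i^{-1}(k)\big| .
\]
Put $\Xi_{ii}=1$, and define
\[
\Phi_n=\tfrac12(\Xi+\Xi^\top),\qquad H=\frac{\Phi_n-I}{s_n\sqrt p}.
\]
Here $s_n^2=(5n)^{-1}(1+O(1/n))$ is the variance of $(\Phi_n)_{12}$ under independence.

\subsection{Motivation}

Dong, Han and Yao (2025) showed by the moment method that the spectrum of $\Phi_n$ follows a semicircle law when $p/n\to\gamma\in(0,\infty)$. They also obtained central limit theorems for traces of powers. Dong, Han and Yao (2026) proved semicircle laws for Hoeffding's $D$ and related statistics in the same regime, using a Gram representation with of order $n^2$ features. These results leave two questions open: how far does the semicircle law extend, and how do the extreme eigenvalues behave?

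For Kendall's tau, Bousseyroux, Espana and Smerlak (2025) found a second spectral regime at $p\asymp n^2$, and Bao (2019) proved the Tracy--Widom law for $p\asymp n$. Dubova et al.\ (2023) obtained global laws for inner-product kernel matrices at polynomial scalings. For sample covariance matrices whose columns have concentrated quadratic forms, local laws are due to Fan et al.\ (2026) and Ma and Misiakiewicz (2026), and the Tracy--Widom law to Chen and Lyu (2026). These three papers treat positive semidefinite matrices with proportional dimensions. They do not cover $\Phi_n$, which is an indefinite form in of order $n^2$ dependent features. To our knowledge, even the first-order limit of its largest eigenvalue was unknown.

\subsection{Main results}

For a real symmetric $p\times p$ matrix $B$, write $\lambda_1(B)\ge\dots\ge\lambda_p(B)$ for its eigenvalues and $F^B$ for their empirical distribution. Let $W$ be a $p\times p$ GOE matrix with off-diagonal variance $1/p$. All results are proved under \eqref{eq:regime} and the following assumption.

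\begin{assumption}\label{ass}
The variables $X_1,\dots,X_p$ are mutually independent and have continuous distribution functions.
\end{assumption}

For $c\ge0$, let $\mu_c$ be the law with $R$-transform $w/(1-cw^2)$. Thus $\mu_0$ is the semicircle law on $[-2,2]$. For $c>0$, $\mu_c$ is the law of the difference of two freely independent free Poisson variables with rate $1/(2c)$ and jump size $\sqrt c$. It is centered, with variance $1$ and fourth moment $2+c$.

\begin{theorem}[Global law at every growth rate]\label{thm:global}
\leavevmode
\begin{enumerate}
\item[(i)] If $p/n^2\to c\in[0,\infty)$, then $F^H\Rightarrow\mu_c$ in probability. The convergence is almost sure if $p/\log n\to\infty$.
\item[(ii)] All but at most $n^2$ eigenvalues of $\Phi_n$ equal $3/(n+1)$.
\item[(iii)] If $p\le n^{2-a}$ for some fixed $a>0$, then $\lambda_1(H)\to2$ and $\lambda_p(H)\to-2$ in probability.
\end{enumerate}
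In particular, some deterministic affine normalization of $\Phi_n$ has a semicircle limit if and only if $p/n^2\to0$.
\end{theorem}

The case $p/n\to\gamma$ of part (i) is Theorem 1.1 of Dong, Han and Yao (2025). In a range containing theirs, the semicircle law holds down to the scale of the eigenvalue spacing. Let $m_{\rm sc}$ be the Stieltjes transform of $\mu_0$.

\begin{theorem}[Local semicircle law]\label{thm:local}
Suppose that $p=O(n)$, and fix $\delta,D>0$. For large $n$, with probability at least $1-p^{-D}$, we have $\|H\|\le2+p^{-2/3+\delta}$ and
\[
\Big|\frac1p\tr(H-z)^{-1}-m_{\rm sc}(z)\Big|\le\frac{p^\delta}{p\eta}
\qquad\text{for all }z=E+\ii\eta,\ \ |E|\le4,\ \ p^{-1+\delta}\le\eta\le10 .
\]
\end{theorem}

\begin{theorem}[Tracy--Widom law]\label{thm:tw}
Suppose that $p\le n^{3/2-a}$ for some fixed $a>0$. For each fixed $k$, the vector
\[
p^{2/3}\bigg(\sqrt{\frac{5n}p}\,\big(\lambda_i(\Phi_n)-1\big)-2-3\sqrt{\frac{5p}{n^3}}-\frac p{n^2}\bigg)_{i\in[k]}
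\]
has the same limit in distribution as $p^{2/3}(\lambda_i(W)-2)_{i\in[k]}$. In particular, its first coordinate converges to the Tracy--Widom law $\mathrm{TW}_1$. The same holds with $1-\lambda_{p+1-i}(\Phi_n)$ in place of $\lambda_i(\Phi_n)-1$, after reversing the sign of the term $3\sqrt{5p/n^3}$.
\end{theorem}

The range of the semicircle law in Theorem \ref{thm:global} is exact. We do not claim this for the ranges in Theorems \ref{thm:global}(iii), \ref{thm:local} and \ref{thm:tw}. In particular, we expect Tracy--Widom fluctuations, with further corrections to the centering, for $n^{3/2}\lesssim p\lesssim n^2$, but we have not proved this.

\section{Technical tools and proof strategy}

We write $X\prec Y$, or $X=O_\prec(Y)$, if $\P(|X|>p^aY)\le p^{-D}$ for all fixed $a,D>0$ and large $p$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(p^{-D})$ for every $D$. The variables to which we apply this notation have $L^q$ norms bounded by $C_qp^C$. Hence $\prec$ bounds pass to conditional moments, and exceptional events can be ignored in expectations. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

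Except in Theorem \ref{thm:global}(ii), we assume $p=O(n^2)$, and we put
\[
N=\min(n,p),\qquad\theta=\sqrt p/N .
\]
The hypothesis of Theorem \ref{thm:tw} implies that, for some fixed $\eps\in(0,1/10)$,
\begin{equation}\label{eq:range}
N\ge p^{2/3+\eps},\qquad\text{and hence}\qquad\theta\le p^{-1/6-\eps}.
\end{equation}

\subsection{Rankings and a kernel on the symmetric group}

Under Assumption \ref{ass}, the $\sigma_j$ are independent uniform permutations. Consider the real symmetric $n\times n$ matrices with zero diagonal, with inner product $\la X,Y\ra=\sum_{a<b}X_{ab}Y_{ab}$ and norm $|X|$. The group $\cS_n$ acts on them by $X^\sigma_{ab}=X_{\sigma(a)\sigma(b)}$.

This space is the orthogonal sum of three inequivalent absolutely irreducible representations. They are the constants $V_0$, the space $V_1$ of matrices $(x_a+x_b)_{a\ne b}$ with $\sum_ax_a=0$, and the space $V_2$ of matrices with zero row sums. Their dimensions are $d_0=1$, $d_1=n-1$ and $d_2=n(n-3)/2$. If $X_i$ denotes the component of $X$ in $V_i$, Schur orthogonality reads
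\begin{equation}\label{eq:schur}
\E_\sigma\la X^\sigma,U\ra\la Y^\sigma,U'\ra=\sum_{i=0}^2\frac{\la X_i,Y_i\ra\la U_i,U_i'\ra}{d_i}.
\end{equation}

Let $P$ be the adjacency matrix of the path $1,2,\dots,n$, and let $A_{ab}=\big(\frac{n+1}3-|a-b|\big)/n$ for $a\ne b$. Then $\Xi_{ij}=\frac{3n}{n^2-1}\la P^{\sigma_i},A^{\sigma_j}\ra$. Thus $H_{ij}=p^{-1/2}g(\sigma_i,\sigma_j)$ for $i\ne j$, where
\[
g(\sigma,\tau)=\beta\big(\la P^\sigma,A^\tau\ra+\la A^\sigma,P^\tau\ra\big),\qquad\beta=\frac{3n}{2(n^2-1)s_n}.
\]
For a kernel $\phi$, let $T_\phi$ be its integral operator on $L^2(\cS_n)$, with the uniform probability measure. Put $T=T_g$, and let $g_r$ be the kernel of $T^r$. It depends only on $\tau\sigma^{-1}$, so $g_r(\sigma,\sigma)=\tr T^r$. Define $\kappa_r=p^{r/2-1}\tr T^r$ for $r\ge2$, and note that $\kappa_2=1$.

\begin{lemma}\label{lem:spec}
We have $s_n^2=(5n)^{-1}(1+O(1/n))$, $T1=0$, $\operatorname{rank}T<n^2$ and $\|T\|=O(1/n)$. For fixed $r$,
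\[
\kappa_r=\Big(\frac{\sqrt p}n\Big)^{r-2}\Big(\mathbf 1\{r\text{ even}\}+O(n^{-1/2})\Big),\qquad
\kappa_3=3\sqrt{\frac{5p}{n^3}}+O\Big(\frac{\sqrt p}{n^2}\Big).
\]
\end{lemma}

\subsection{Norms and quadratic forms}

Let $K_r$ be the matrix with zero diagonal and off-diagonal entries $p^{r/2-1}g_r(\sigma_j,\sigma_k)$, so that $K_1=H$. Let $\ell_r$ be the first column of $K_r$ without its first entry, and put $h=\ell_1$. Write $\E_1$ and $\Cov_1$ for the expectation and covariance over $\sigma_1$.

\begin{proposition}\label{prop:norm}
For fixed $r$ and $q$, the entries of $K_r$ have $L^q$ norm $O(p^{-1/2}\theta^{r-1})$, and $\|K_r\|\prec\theta^{r-1}$.
\end{proposition}

\begin{proposition}\label{prop:quad}
Let $B,B'$ be complex symmetric matrices such that $(B,B',\sigma_2,\dots,\sigma_p)$ is independent of $\sigma_1$.
\begin{enumerate}
\item[(i)] We have $|Bh|\prec N^{-1/2}\|B\|_F$ and $(1-\E_1)h^\top Bh\prec\min\big(N^{-1}\|B\|_F,\,N^{-1/2}\|B\|\big)$.
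\item[(ii)] Under \eqref{eq:range}, $\E_1\big|(1-\E_1)h^\top B\ell_r\big|^2\prec\theta^{2r-2}p^{-2}\|B\|_F^2$ for each fixed $r$.
\item[(iii)] Under \eqref{eq:range}, if $B,B'$ are real with zero diagonal, then
\[
\Cov_1(h^\top Bh,h^\top B'h)=2p^{-2}\tr(BB')+O_\prec\big(p^{-2-\eps}\|B\|_F\|B'\|_F\big).
\]
\end{enumerate}
\end{proposition}

When $p\gg n$, the Frobenius bound in (i) loses a factor $p/n$ compared with a Gaussian row. The variance bounds (ii) and (iii) do not. We will need (i) only to know that errors are small, and will take the sharp rates from (ii) and (iii).

\subsection{Proof strategy}

The conditional covariance of $h$ with $\ell_r$ involves $K_{r+1}$. Expanding the resolvent in one row therefore gives a chain of equations. The chain telescopes to a scalar equation whose coefficients are the $\kappa_r$, and this gives the global law.

For the local law we estimate high moments of that equation. Such moment estimates, and polynomial corrections to the semicircle equation, come from work on sparse matrices by Lee and Schnelli (2018) and Huang, Landon and Yau (2020). The bootstrap in $\eta$ follows Benaych-Georges and Knowles (2016).

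For Theorem \ref{thm:tw} we add a small Gaussian component, apply the theorem of Landon and Yau (2017), and remove the component by Green function comparison. This is the three-step strategy of Erd\H os, Schlein and Yau. We smooth the counting function as in Erd\H os, Yau and Yin (2012). Our comparison acts on whole rows, as do those of Pillai and Yin (2014) and Chen and Lyu (2026). The input specific to Chatterjee's coefficient is Proposition \ref{prop:quad}, which we obtain from the representation theory of $\cS_n$.

\section{Application to testing complete independence}

Let $q_\alpha$ be the upper $\alpha$-quantile of $\mathrm{TW}_1$, and set
\[
Q^0=p^{2/3}\Big(\sqrt{5n/p}\,\big(\lambda_1(\Phi_n)-1\big)-2\Big),\qquad
Q=Q^0-p^{2/3}\Big(3\sqrt{5p/n^3}+p/n^2\Big).
\]

\begin{corollary}
Suppose that $p\le n^{3/2-a}$ for some fixed $a>0$. The test that rejects when $Q>q_\alpha$ has limiting size $\alpha$, uniformly over the distributions satisfying Assumption \ref{ass}. If $p/n^{6/5}\to b<\infty$, then $Q^0\Rightarrow\mathrm{TW}_1+b^{5/3}$. If $p/n^{6/5}\to\infty$, then $Q^0\to\infty$ in probability. Thus, in this range, the semicircle edge is a valid centering if and only if $p=o(n^{6/5})$.
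\end{corollary}

\begin{proof}
The null law of $\Phi_n$ does not depend on the margins. Apply Theorem \ref{thm:tw}, noting that $p^{2/3}\cdot p/n^2=(p/n^{6/5})^{5/3}$ and that $p^{7/6}n^{-3/2}\to0$ when $p=O(n^{6/5})$.
\end{proof}

\section{Proof of main theorems}

All arguments below apply equally to $-H$, with $\kappa_r$ replaced by $(-1)^r\kappa_r$. We therefore treat only the upper edge.

\subsection{Resolvent notation}

Take $W$ independent of $H$, and put $H_t=\sqrt{1-t}\,H+\sqrt t\,W$ for $t\in[0,1]$. In this section $K_1=H_t$. We multiply $K_r$ for $r\ge2$, and $\kappa_r$ for $r\ge3$, by $(1-t)^{r/2}$, and we suppress $t$ from the notation. Let $\ell_{r,j}$ be the $j$th column of $K_r$ without its $j$th entry. Let $\E_j$ integrate over $\sigma_j$ and the $j$th row of $W$. A superscript $(j)$ indicates that row and column $j$ are removed. By the definition of $g_r$,
\begin{equation}\label{eq:cov}
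p\,\E_j\,\ell_{1,j}\ell_{r,j}^\top=K_{r+1}^{(j)}+\kappa_{r+1}I .
\end{equation}

Parts (i) and (ii) of Proposition \ref{prop:quad} remain true for $H_t$, and so does (iii) when $t\le p^{-\eps}$. To see this, let $\mathbf w$ be the Gaussian row. The terms $\mathbf w^\top B\mathbf w$ obey the standard Gaussian bounds. The terms $\mathbf w^\top B\ell_r$, with $\ell_r$ the row at $t=0$, are conditionally Gaussian with variance $|B\ell_r|^2/p$. We control this by (i) and by $\|p\E_1\ell_r\ell_r^\top\|\prec\theta^{2r-2}$. In (iii), the new terms are uncorrelated with the old ones and contribute $O_\prec(tp^{-2}\|B\|_F\|B'\|_F)$.

For $z=E+\ii\eta$ with $\eta>0$, set $G=(H_t-z)^{-1}$ and
\[
m=\tfrac1p\tr G,\quad u_r=\tfrac1p\tr GK_r,\quad
Y_{r,j}=\ell_{1,j}^\top G^{(j)}\ell_{r,j}-(K_r)_{jj},\quad Z_{r,j}=(1-\E_j)Y_{r,j}.
\]
Here $G^{(j)}$ is the resolvent of the minor, padded with zeros when needed. The quantities $m^{(j)}$ and $u_r^{(j)}$ are defined from $G^{(j)}$, still with the factor $1/p$. Note that $u_1=1+zm$. The Schur complement formula and \eqref{eq:cov} give
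\begin{equation}\label{eq:row}
\frac1{G_{jj}}=-z-Y_{1,j},\qquad (GK_r)_{jj}=-G_{jj}Y_{r,j},\qquad\E_jY_{r,j}=u_{r+1}^{(j)}+\kappa_{r+1}m^{(j)} .
\end{equation}
We also have $G-G^{(j)}=Ge_je_j^\top G/G_{jj}$ and $|Ge_j|^2=\Im G_{jj}/\eta$. Hence, for any matrix $K$,
\begin{equation}\label{eq:minor}
\Big|\frac1p\tr(G-G^{(j)})K\Big|\le\frac{\|K\|\Im G_{jj}}{p\eta|G_{jj}|}\le\frac{\|K\|}{p\eta}.
\end{equation}
Averaging the second identity of \eqref{eq:row} over $j$ and using \eqref{eq:minor}, we obtain
\begin{equation}\label{eq:D}
D_r:=u_r+m(u_{r+1}+\kappa_{r+1}m)=-\frac1p\sum_jG_{jj}Z_{r,j}+O_\prec\Big(\theta^{r-1}\frac{\Im m}{p\eta}\Big).
\end{equation}
We drop the index $j$ when $j=1$. With $G^\circ=-1/(z+\E_1Y_1)$, we have $G_{11}-G^\circ=G_{11}G^\circ Z_1$.

\subsection{Proof of Theorem \ref{thm:global}}

Here $t=0$.

\paragraph{Part (i).} Fix $z$ with $\eta$ large. By \eqref{eq:minor}, Proposition \ref{prop:norm} and the Efron--Stein inequality, $m$ and $u_2$ have variance $O_\prec(1/p)$. Also $Z_1\prec N^{-1/2}$ and $N\gtrsim\sqrt p$. Thus $\Var Y_1\to0$, and so $G_{11}-\E m\to0$ in $L^2$. Since $|Y_r|\le|h||\ell_r|/\eta$ is bounded in $L^2$, \eqref{eq:row} yields
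\[
\E u_r=-\E m\,\big(\E u_{r+1}+\kappa_{r+1}\E m\big)+o(1)\qquad\text{for each }r .
\]
We have $|\kappa_r|\le(\sqrt p\|T\|)^{r-2}\le C^r$ and $|\E u_r|\le\eta^{-1}\kappa_{2r}^{1/2}\le C^r$. Pass to a subsequence along which $\E m\to w$ and every $\E u_r$ converges. Since $|w|\le1/\eta$, the recursion can be summed, and Lemma \ref{lem:spec} gives
\[
1+zw+\frac{w^2}{1-cw^2}=0 .
\]
For large $\eta$, this equation has only one solution with $|w|\le1/\eta$, namely the Stieltjes transform of $\mu_c$. Finally, \eqref{eq:minor} and Azuma's inequality give $\P(|m-\E m|>x)\le4\exp(-p\eta^2x^2/C)$. Both modes of convergence follow.

\paragraph{Part (ii).} The formula for $\Xi_{ij}$ has the value $1-3/(n+1)$ when $\sigma_i=\sigma_j$. Hence $\Phi_n-\frac3{n+1}I=s_n(g(\sigma_i,\sigma_j))_{i,j}$, and this matrix has rank at most $\operatorname{rank}T$.

For the last assertion of the theorem, suppose that $p/n^2\to c\in(0,\infty]$ along a subsequence. If $c<\infty$, then $\mu_c$ is not an affine image of $\mu_0$. If $c=\infty$, then $F^{\Phi_n}$ has an atom whose mass tends to $1$. In neither case can an affine normalization have a semicircle limit.

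\paragraph{Part (iii).} Now $\theta$ is bounded by a negative power of $p$. Propositions \ref{prop:norm} and \ref{prop:quad}(i) give $Y_{1,j}-m\prec\theta/\eta$, and hence $1+zm+m^2\prec\theta/\eta^2$. The left side equals $(m-m_{\rm sc})(m-1/m_{\rm sc})$, and $\Im(1/m_{\rm sc})\le-\eta$. Therefore
\begin{equation}\label{eq:crude}
m-m_{\rm sc}\prec\theta/\eta^3 .
\end{equation}
Fix $x\in(0,1/2)$. Taking $\eta=\theta^{1/4}$ shows that the fraction of eigenvalues in $[2+x/2,4]$ is $O_\prec(\theta^{1/4})$. By interlacing, the same is true for $H^{(1)}$.

Let $b=\theta^{1/8}$ and $E\in[2+x,2+2x]$, and put $B=(E+b-H^{(1)})^{-1}\mathbf 1\{H^{(1)}\le E\}$. Then $h^\top Bh=\frac1p\tr B+O_\prec(\theta/b)$. The eigenvalues above $2+x/2$ contribute $O_\prec(\theta^{1/8})$ to $\frac1p\tr B$. By \eqref{eq:crude}, the others contribute at most $-m_{\rm sc}(2+x)+o(1)<1$ w.o.p. Thus $h^\top Bh\le1$ w.o.p.

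Let $(v_1,v')$ be a unit eigenvector of $H$ with eigenvalue $\lambda>E+b$, and put $h_>=\mathbf 1\{H^{(1)}>E\}h$. The equations $\lambda v_1=h^\top v'$ and $(\lambda-H^{(1)})v'=v_1h$ imply
\[
(\lambda-h^\top Bh)|v_1|\le|h_>^\top v'| .
\]
By Bessel's inequality, the sum of $v_1^2$ over these eigenvectors is at most $(1+x)^{-2}|h_>|^2$ w.o.p. Let $\mathcal N(E)$ be the expected number of eigenvalues of $H$ above $E$. By \eqref{eq:cov} and interlacing, $p\E|h_>|^2\le(1+o(1))\mathcal N(E)+O(p^{-D})$. Exchangeability now gives
\[
\mathcal N(E+b)\le(1+x)^{-1}\mathcal N(E)+O(p^{-D}).
\]
After $\lceil\log^2p\rceil$ iterations we get $\mathcal N(2+2x)\to0$. The matching lower bound on $\lambda_1(H)$ follows from part (i). \qed

\subsection{A local law and the proof of Theorem \ref{thm:local}}

Assume \eqref{eq:range} for the rest of Section 4. Define
\[
\cQ(w)=\cQ(z,w)=1+zw+\sum_{r=2}^{13}\kappa_r(-w)^r .
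\]
Telescoping gives
\begin{equation}\label{eq:tele}
\cQ(m)=\sum_{r=1}^{12}(-m)^{r-1}D_r+m^{12}u_{13},\qquad u_{13}\prec\theta^{12}/\eta\le p^{-2}/\eta .
\end{equation}

We first describe the roots of $\cQ$. We have $\kappa_r=O(\theta^2)$ for $r\ge3$. By Rouch\'e's theorem, for $|z|\le20$ and $|w|\le50$,
\[
\cQ(z,w)=\big(w^2-a_1(z)w+a_2(z)\big)U(z,w).
\]
Here $a_1=-z+O(\theta^2)$, $a_2=1+O(\theta^2)$ and $U=1+O(\theta^2)$ are analytic, and are real for real arguments. The discriminant $a_1^2-4a_2$ has two simple real zeros $L_\pm=\pm2+O(\theta^2)$. The roots are therefore
\begin{equation}\label{eq:roots}
\tilde m,\ \hat m=\tfrac12\Big(a_1(z)\pm a_3(z)\sqrt{(z-L_-)(z-L_+)}\Big),
\end{equation}
where $a_3=1+O(\theta^2)$ is analytic and real on the real axis, and the square root behaves like $z$ at infinity. The number $L_+$ is the critical value of $1/v+\sum_{r=2}^{13}\kappa_rv^{r-1}$ near $v=1$, so
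\begin{equation}\label{eq:edge}
L_+=2+\sum_{r=3}^{13}\kappa_r+O(\theta^4).
\end{equation}

Let $|E|\le4$ and $0<\eta\le10$, and put $\fd=\min_\pm|z-L_\pm|$. Set $\varrho=\sqrt\fd$ if $E\in[L_-,L_+]$, and $\varrho=\eta/\sqrt\fd$ otherwise. We have $\Im a_1=-\eta+O(\theta^2\eta)$ and $\Im a_3=O(\theta^2\eta)$. Comparing \eqref{eq:roots} with the semicircle law on $[L_-,L_+]$ gives
\[
\Im\tilde m\asymp\varrho\gtrsim\eta,\qquad\Im\hat m\le-\eta/2,\qquad|\tilde m-\hat m|\asymp\sqrt\fd .
\]
Put $\Lambda=\min(|m-\tilde m|,|m-\hat m|)$. Whenever $|m|\le20$, it follows that
\begin{equation}\label{eq:stab}
\Lambda(\Lambda+\sqrt\fd)\lesssim|\cQ(m)|,\qquad|\cQ'(m)|\lesssim\sqrt\fd+\Lambda,\qquad\Im m\lesssim\varrho+\Lambda .
\end{equation}
For fixed $\delta>0$, define
\[
\Psi_0^2=\frac\varrho{p\eta}+\frac1{(p\eta)^2},\qquad
\cD_\delta=\Big\{z:\ |E|\le4,\ 0<\eta\le10,\ \frac pN\Psi_0\le p^{-\delta}\Big\}.
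\]
Both $\varrho/\eta$ and $\Psi_0$ decrease in $\eta$.

\begin{proposition}\label{prop:local}
Uniformly in $t\in[0,1]$ and $z\in\cD_\delta$,
\[
m-\tilde m\prec\frac1{p\eta},\qquad|G_{jj}-m|+|Z_{1,j}|+|u_2^{(j)}|\prec\frac pN\Psi_0 .
\]
Moreover, $\lambda_1(H_t)\le L_++p^{-2/3+\delta}$ w.o.p.
\end{proposition}

Since the resolvent is Lipschitz with a constant polynomial in $p$, a net argument makes these bounds simultaneous in $z$.

\begin{proof}
\emph{Step 1: a weak estimate.} Put $M=p^{\delta/4}$. Suppose that, at some $z\in\cD_\delta$,
\begin{equation}\label{eq:apriori}
\max_j|G_{jj}|\prec M,\qquad\Im m\prec M^2\Big(\varrho+\frac1{p\eta}\Big).
\end{equation}
The identity $\|G^{(j)}\|_F^2=p\Im m^{(j)}/\eta$ and \eqref{eq:minor} give $\|G^{(j)}\|_F\prec pM\Psi_0$. Proposition \ref{prop:quad}(i) and the bound $\|K_2\|_F\prec p/N$ then show that $Z_{1,j}$, $u_2^{(j)}$ and $Y_{1,j}-m$ are all $O_\prec(\frac pNM\Psi_0)$. By \eqref{eq:row}, $1+(z+m)G_{jj}\prec p^{-\delta/2}$. Averaging over $j$, we see that $m$ is within $o(1)$ of a root of $1+zw+w^2$ w.o.p. Consequently, w.o.p., $|m|\le20$ and
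\begin{equation}\label{eq:weak}
|m|\asymp|G_{jj}|\asymp|G^\circ|\asymp1,\qquad\text{and moreover}\qquad G_{jj}-m\prec\frac pNM\Psi_0 .
\end{equation}

\emph{Step 2: a moment estimate.} Suppose in addition that $\Im m\prec\rho$, $\cQ'(m)\prec\fs$ and $\Im G_{11}\prec\omega$. Here $\rho,\fs,\omega$ are deterministic, with $\varrho+1/(p\eta)\lesssim\rho\lesssim\fs\lesssim1$ and $1/p\le\omega\le1$. We claim that
\begin{equation}\label{eq:improve}
\cQ(m)\prec\frac{\sqrt{\rho\fs}+\omega\fs}{p\eta}.
\end{equation}
Put $\Psi^2=\rho/(p\eta)$ and $m^\circ=\E_1m$. Proposition \ref{prop:quad}(ii) gives $\E_1|Z_r|^2\prec\Psi^2$. We also have
\begin{equation}\label{eq:mfluct}
m-m^\circ\prec\frac\omega{p\eta},\qquad\E_1|m-m^\circ|^2\prec\frac{\Psi^2}{(p\eta)^2}.
\end{equation}
The first bound follows from \eqref{eq:minor}. For the second, write $m-m^{(1)}=G_{11}V$, where $V=p^{-1}(1+h^\top(G^{(1)})^2h)$. By \eqref{eq:cov}, $\E_1V\prec\Psi^2\lesssim1/(p\eta)$. Since $\|(G^{(1)})^2\|_F\prec p\Psi/\eta$, Proposition \ref{prop:quad}(ii) gives $\E_1|V-\E_1V|^2\prec\Psi^2/(p\eta)^2$. Hence $\E_1|G_{11}V-G^\circ\E_1V|^2$ satisfies the same bound, and this proves \eqref{eq:mfluct}.

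Fix $q\in\mathbb N$, and put
\[
\Gamma(w)=\cQ(w)^{q-1}\overline{\cQ(w)}^{\,q},\qquad S=|\cQ(m^\circ)|+\frac{\omega\fs}{p\eta}.
\]
The variable $S$ is constant under $\E_1$. By \eqref{eq:mfluct},
\[
\cQ(m)\prec S\prec|\cQ(m)|+\frac{\omega\fs}{p\eta},\qquad\Gamma(m)-\Gamma(m^\circ)\prec\fs|m-m^\circ|S^{2q-2}.
\]
By \eqref{eq:D}, \eqref{eq:tele} and exchangeability,
\[
\E|\cQ(m)|^{2q}=-\sum_{r=1}^{12}\E\big[Z_rG_{11}(-m)^{r-1}\Gamma(m)\big]+O_\prec\big(\Psi^2\E S^{2q-1}\big).
\]
Since $\E_1Z_r=0$, we may subtract $Z_rG^\circ(-m^\circ)^{r-1}\Gamma(m^\circ)$ inside each expectation. The Cauchy--Schwarz inequality under $\E_1$ then gives
\[
\E|\cQ(m)|^{2q}\prec\Psi^2\,\E S^{2q-1}+\frac{\Psi^2\fs}{p\eta}\,\E S^{2q-2}.
\]
By H\"older's inequality, the $L^{2q}$ norm of $\cQ(m)$ obeys the bound in \eqref{eq:improve}. As $q$ is arbitrary, the claim follows.

\emph{Step 3: iteration.} Assume \eqref{eq:apriori}. Suppose that $\Lambda\prec y$, where $\sqrt\fd+1/(p\eta)\le y\lesssim1$. By \eqref{eq:stab}, we may apply \eqref{eq:improve} with $\rho=\fs=y$ and $\omega=1$. This gives $\cQ(m)\prec y/(p\eta)$, and so $\Lambda\prec\sqrt{y/(p\eta)}$. Starting from $y\asymp1$ and iterating, we get $\cQ(m)\prec(\sqrt\fd+1/(p\eta))/(p\eta)$. Hence $\Lambda\prec1/(p\eta)$.

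It follows that \eqref{eq:apriori} holds with $1$ in place of $M$. Step 1 can then be repeated without the factor $M$, which gives the second estimate of the proposition at $z$.

The functions $\eta\Im m$ and $\eta|G_{jj}|$ increase in $\eta$, the latter because $|\partial_\eta G_{jj}|\le|G_{jj}|/\eta$. So \eqref{eq:apriori} holds at every $E+\ii\eta'\in\cD_\delta$ with $\eta/M\le\eta'\le\eta$. It is trivial at $\eta=10$, and boundedly many such steps cover $\cD_\delta$.

It remains to identify the root. At $\eta=10$, $m$ is close to $\tilde m$, because $\Im\hat m\le-5$. Fix $a>0$. By continuity, the nearest root remains $\tilde m$ as $\eta$ decreases, as long as $\sqrt\fd\ge p^a/(p\eta)$. Below that point the two roots differ by $O(p^a/(p\eta))$. Thus $m-\tilde m\prec1/(p\eta)$.

\emph{Step 4: no outliers.} We may assume that $\delta\le\eps/2$. Let $E=L_++x\le4$ with $x\ge p^{-2/3+\delta}$, and take $\eta=p^{-1/2-\delta/4}x^{1/4}$. Then
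\[
p^{-2/3}\le\eta\le x,\qquad\varrho\asymp\frac{p^{-\delta/2}}{p\eta},\qquad\frac1{p\eta}\le p^{-\delta/2}\sqrt x,\qquad\frac pN\Psi_0\lesssim p^{-\eps}.
\]
So $z\in\cD_\delta$, and \eqref{eq:improve} applies with $\rho=1/(p\eta)$, $\fs=\sqrt x$ and $\omega=p^{-\eps}$. By \eqref{eq:stab}, $\Im m\prec p^{-\delta/4}/(p\eta)$. An eigenvalue within $\eta$ of $E$ would force $\Im m\ge1/(2p\eta)$. A union bound therefore excludes eigenvalues in $[L_++p^{-2/3+\delta},4]$ w.o.p.

Apply this on a grid of times $t$ with mesh $p^{-10}$. W.o.p., $\|W\|\le3$, and $\lambda_1(H_t)$ changes by $o(1)$ between neighboring grid points. Moving down from $t=1$, it cannot cross the excluded interval. Hence there are no eigenvalues above $4$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $p=O(n)$, then $N\asymp p$ and $\theta^2\asymp1/p$. So $\cD_{\delta/3}$ contains the stated domain, and $L_\pm=\pm2+O(1/p)$. Also $1+z\tilde m+\tilde m^2=O(1/p)$ and $\Im\tilde m>0$. The factorization used for \eqref{eq:crude} gives $\tilde m-m_{\rm sc}=O(1/(p\eta))$. Now apply Proposition \ref{prop:local} at $t=0$.
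\end{proof}

\subsection{Proof of Theorem \ref{thm:tw}}

We use the following case of Landon and Yau (2017, Theorem 2.2), reflected to the upper edge. The formula for the edge of the free convolution is that of Biane (1997).

\begin{theorem}[Landon and Yau]\label{thm:LY}
Let $V$ be a deterministic real symmetric $p\times p$ matrix, and put $m_V(z)=p^{-1}\tr(V-z)^{-1}$. Let $\eta_*=p^{-\phi}$ with $0<\phi\le2/3$. Suppose that $\|V\|\le p^C$, that $\lambda_1(V)<L+\eta_*$, and that for $0\le x\le1$,
\begin{align*}
\Im m_V(L+x+\ii\eta)&\asymp\eta/\sqrt{x+\eta}&&\text{if }\ \eta_*\le\eta\le10,\\
\Im m_V(L-x+\ii\eta)&\asymp\sqrt{x+\eta}&&\text{if }\ \eta_*+\sqrt{\eta_*x}\le\eta\le10 .
\end{align*}
Let $p^a\sqrt{\eta_*}\le t_*\le p^{-a}$ for some fixed $a>0$. Let $\zeta>\lambda_1(V)$ solve $t_*m_V'(\zeta)=1$, and put
\[
E_*=\zeta-t_*m_V(\zeta),\qquad\gamma_*=\big(-t_*^3m_V''(\zeta)/2\big)^{-1/3}.
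\]
Then, for fixed $k$, the vector $\gamma_*p^{2/3}(\lambda_i(V+\sqrt{t_*}\,W)-E_*)_{i\in[k]}$ has the same limit in distribution as $p^{2/3}(\lambda_i(W)-2)_{i\in[k]}$.
\end{theorem}

Let $L$ be the value of $L_+$ at $t=0$, and fix
\[
\delta=\eps/20,\qquad\eta_*=p^{-2/3+\delta},\qquad t_*=p^{-1/3+\delta}.
\]
By \eqref{eq:range}, \eqref{eq:edge} and Lemma \ref{lem:spec},
\[
L=2+3\sqrt{5p/n^3}+p/n^2+o(p^{-2/3}),\qquad s_n\sqrt{5n}=1+o(p^{-2/3}).
\]
Moreover, $L_+=L+o(p^{-2/3})$ for all $t\le t_*$. It thus suffices to prove that $p^{2/3}(\lambda_i(H)-L)_{i\in[k]}$ has the GOE limit.

\paragraph{Step 1: adding a Gaussian component.} The matrix $V=H$ satisfies the hypotheses of Theorem \ref{thm:LY} w.o.p. Indeed, consider the second range of $z$, together with the part $\eta\ge x/2$ of the first. There $\Psi_0\lesssim p^{-1/3}$ and $1/(p\eta)\lesssim p^{-\delta}\varrho$, so Proposition \ref{prop:local} gives the required bounds. In the rest of the first range, all eigenvalues are at distance at least $x/2$ from $L+x$. So $\Im m/\eta$ is comparable with its value at $\eta=x/2$.

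Next we locate $E_*$. W.o.p., the function $x\mapsto(m-\tilde m)(L+x)$ is analytic and bounded by $p$ on the disc $|x-t_*^2/4|\le t_*^2/8$. On the boundary circle it is $O_\prec(1/(p|\Im x|))$, except on the arcs where $|\Im x|<p^{-2/3}$. These arcs have relative length $O(p^{-2\delta})$. Bounding $\log|m-\tilde m|$ by its Poisson integral, we get $m-\tilde m\prec1/(pt_*^2)$ on the disc of half the radius. On that disc, \eqref{eq:roots} gives $\tilde m(L+x)=-1+\sqrt x+O(\theta^2+t_*^2)$. Hence
\[
m(L+x)=-1+\sqrt x+O_\prec(p^{-3\delta}t_*).
\]
By Cauchy's estimates, $\zeta=L+(1+o(1))t_*^2/4$ and $\gamma_*=1+o(1)$. Since $\zeta$ minimizes the convex function $y\mapsto y-t_*m(y)$ on $(\lambda_1(H),\infty)$,
\[
E_*=L+t_*-t_*^2/4+O_\prec(p^{-3\delta}t_*^2)=L\sqrt{1+t_*}+o(p^{-2/3})\qquad\text{w.o.p.}
\]
Apply Theorem \ref{thm:LY} conditionally on $H$. It shows that $p^{2/3}(\lambda_i(H_t)-L)_{i\in[k]}$ has the GOE limit at $t=t_*/(1+t_*)$.

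\paragraph{Step 2: smoothing.} From now on $t\le t_*$. Fix $x_1,\dots,x_k\in\mathbb R$, and put
\[
E_i=L+x_ip^{-2/3},\qquad E_0=L+3\eta_*,\qquad b=p^{-2/3-\delta},\qquad\eta_0=p^{-2/3-4\delta}.
\]
Let $\varphi$ be smooth and nonincreasing, with $\varphi=1$ on $(-\infty,1/3]$ and $\varphi=0$ on $[2/3,\infty)$. Define
\[
\mathcal X_i=\frac1\pi\int_{E_i}^{E_0}\Im\tr G(x+\ii\eta_0)\,dx,\qquad\Theta=\prod_{i=1}^k\varphi(\mathcal X_i-i+1).
\]
Each eigenvalue contributes a number in $(0,1)$ to $\mathcal X_i$. W.o.p.\ no eigenvalue exceeds $L+2\eta_*$, and then each one above $E_i+b$ contributes $1-o(1)$. Those below $E_i-b$ contribute in total at most $C\eta_*\eta_0b^{-1}\Im\tr G(E_i+\ii b)\prec p^{-\delta}$. Therefore
\[
\P\big(\lambda_i(H_t)\le E_i-b\ \ \forall i\big)-o(1)\le\E\Theta\le\P\big(\lambda_i(H_t)\le E_i+b\ \ \forall i\big)+o(1).
\]
The limiting GOE distribution function is continuous. It remains to prove that $\E\Theta$ changes by $o(1)$ over $t\in[0,t_*]$.

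We will need the resolvent only at the points $z_i=E_i+\ii\eta_0$, $0\le i\le k$. Put
\[
\Psi=\frac1{p\eta_0}=p^{-1/3+4\delta},\qquad\nu=p^{-\eps+4\delta}.
\]
At these points $\Psi_0\asymp\Psi$ and $\frac pN\Psi\le\nu$. Propositions \ref{prop:local} and \ref{prop:quad}(ii) give
\begin{equation}\label{eq:edgebounds}
m+1\prec\Psi,\qquad\|G^{(1)}\|_F\prec p\Psi,\qquad|G_{jj}+1|+|Z_1|+|u_2^{(1)}|\prec\nu,\qquad\E_1|Z_r|^2\prec\theta^{2r-2}\Psi^2 .
\end{equation}
By \eqref{eq:cov}, $\Im\E_1Y_1\prec\Im m^{(1)}$. Hence $\Im G^\circ\prec\Psi$ and $\E_1(\Im G_{11})^2\prec\Psi^2$.

\paragraph{Step 3: $u_2^{(1)}$ is nearly a real constant.} Let $u_*=-\sum_{r=3}^{13}\kappa_r=O(\theta^2)$. We show that, at each $z_i$,
\begin{equation}\label{eq:u2}
\|u_2^{(1)}-u_*\|_{L^2}\prec\nu\Psi^2 .
\end{equation}
Put $\cQ_2=u_2+\sum_{r=3}^{13}\kappa_r(-m)^{r-1}$, and define $\cQ_2^{(1)}$ in the same way from the minor. Telescoping as in \eqref{eq:tele} and using \eqref{eq:D}, we get
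\[
\cQ_2=-\frac1p\sum_j\sum_{r=2}^{12}(-m)^{r-2}G_{jj}Z_{r,j}+O_\prec(\theta\Psi^2).
\]
By \eqref{eq:minor}, $\cQ_2-\cQ_2^{(1)}\prec\theta\Psi\Im G_{11}$, so $\E_1|\cQ_2-\cQ_2^{(1)}|^2\prec\theta^2\Psi^4$. Multiply the last display by $\overline{\cQ_2}$, take expectations, and reduce to $j=1$ by exchangeability. The expectation vanishes if $G_{11}$, $m$ and $\cQ_2$ are replaced by $G^\circ$, $m^{(1)}$ and $\cQ_2^{(1)}$. Bounding the replacement errors by the Cauchy--Schwarz inequality under $\E_1$ gives
\[
\|\cQ_2\|_{L^2}^2\prec\theta\Psi^2\|\cQ_2\|_{L^2}+\theta^2\Psi^3 .
\]
Thus $\|\cQ_2^{(1)}\|_{L^2}\prec\theta\Psi^{3/2}$. Since $m^{(1)}+1\prec\Psi$, we obtain $\|u_2^{(1)}-u_*\|_{L^2}\prec\theta\Psi^{3/2}+\theta^2\Psi$. By \eqref{eq:range}, this proves \eqref{eq:u2}.

\paragraph{Step 4: removing the Gaussian component.} Gaussian integration by parts and exchangeability give
\begin{equation}\label{eq:generator}
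(1-t)\frac d{dt}\E\Theta=\frac p4\,\E\mathcal L\Theta+(1-t)\,\E\,\partial_{11}^2\Theta,\qquad\mathcal L=\frac1p\Delta_h-h\cdot\nabla_h ,
\end{equation}
where $\partial_{11}$ is the derivative in $(H_t)_{11}$. Since $\tr G-\tr G^{(1)}=-\partial_z\log(z+Y_1(z))$,
\begin{equation}\label{eq:log}
\mathcal X_i=\mathcal X_i^{(1)}+\frac1\pi\Im\Big[\log\big(z_i+Y_1(z_i)\big)-\log\big(z_0+Y_1(z_0)\big)\Big].
\end{equation}
We use the principal logarithm. Its arguments lie in the upper half-plane and equal $1+o(1)$ w.o.p.

Given the minor, we can thus write $\Theta=\Upsilon(y)$, where $y\in\mathbb R^{2k+2}$ lists the real and imaginary parts of the $Y_1(z_i)$. W.o.p., $\Upsilon$ has bounded derivatives up to order three near $\bar y=\E_1y$. In particular, $\partial_{11}^2\Theta\prec1$. Each coordinate $y_a$ equals $h^\top B_ah$ or $h^\top B_ah-(H_t)_{11}$, where $B_a$ is the real or imaginary part of some $G^{(1)}(z_i)$. By \eqref{eq:cov},
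\begin{equation}\label{eq:L}
\mathcal L\Theta=-2\sum_a\partial_a\Upsilon(y)\big[(1-\E_1)h^\top B_ah+\upsilon_a\big]+\frac4p\sum_{a,a'}\partial_a\partial_{a'}\Upsilon(y)\,h^\top B_aB_{a'}h,
\end{equation}
where $\upsilon_a=p^{-1}\tr B_aK_2^{(1)}$ is the corresponding part of $u_2^{(1)}(z_i)$.

The diagonal of $G-G^{(1)}$ has $\ell^1$ norm $\Im G_{11}/(\eta_0|G_{11}|)\prec\nu p\Psi$. So the diagonal of $B_a$ has Frobenius norm $O_\prec(\sqrt p+\nu p\Psi)=O_\prec(\nu p\Psi)$. Parts (ii) and (iii) of Proposition \ref{prop:quad}, together with \eqref{eq:cov}, now yield
\[
\Cov_1(h^\top B_ah,y_{a'})=\frac2{p^2}\tr B_aB_{a'}+O_\prec(\nu\Psi^2),\qquad
\frac1p\E_1h^\top B_aB_{a'}h=\frac1{p^2}\tr B_aB_{a'}+O_\prec(\nu\Psi^2).
\]
Expand \eqref{eq:L} around $\bar y$ and apply $\E_1$. The terms containing $\tr B_aB_{a'}$ cancel. We have $|y-\bar y|+|\upsilon_a|\prec\nu$, while $\E_1|y-\bar y|^2$ and $p^{-1}\E_1|B_ah|^2$ are $O_\prec(\Psi^2)$. Hence the Taylor remainders are $O_\prec(\nu\Psi^2)$, and
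\[
\E_1\mathcal L\Theta=-2\sum_a\partial_a\Upsilon(\bar y)\upsilon_a+O_\prec(\nu\Psi^2).
\]
By \eqref{eq:log}, the remaining sum is a combination, with bounded coefficients, of the quantities $\Im(G^\circ u_2^{(1)})(z_i)$. As $u_*$ is real, \eqref{eq:u2} gives
\[
\E\big|\Im(G^\circ u_2^{(1)})\big|\prec\theta^2\Psi+\nu\Psi^2\lesssim\nu\Psi^2 .
\]
Thus \eqref{eq:generator} is $O_\prec(p\nu\Psi^2)$. Its integral over $[0,t_*]$ is $O_\prec(p^{-\eps+13\delta})$, which tends to zero. This completes the proof. \qed

\section{Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{lem:spec}}

If $X$ has row sums $r_a$ with average $\bar r$, then $(X_1)_{ab}=(r_a+r_b-2\bar r)/(n-2)$ and $|X_1|^2=\sum_a(r_a-\bar r)^2/(n-2)$. This gives
\[
|P_0|^2\le2,\qquad|P_1|^2=2/n,\qquad|P_2|^2=n+O(1).
\]
We have $A_0=0$. Riemann sums for $\iint(\frac13-|x-y|)^2=\frac1{18}$ and $\int(x^2-x+\frac16)^2=\frac1{180}$ give
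\[
|A_1|^2=\frac{n^2}{180}+O(n),\qquad|A_2|^2=\frac{n^2}{45}+O(n).
\]
Also $\la P,A\ra=n/3+O(1)$, so $\la P_2,A_2\ra=n/3+O(\sqrt n)$.

By \eqref{eq:schur}, $T$ maps the function $\sigma\mapsto\la X^\sigma,U\ra$, with $X,U\in V_i$, to the function of the same form with $X$ replaced by $\beta d_i^{-1}(\la A_i,X\ra P_i+\la P_i,X\ra A_i)$. The range of $T$ is spanned by such functions. Its nonzero eigenvalues are therefore among
\[
t_{i,\pm}=\beta d_i^{-1}\big(\la P_i,A_i\ra\pm|P_i||A_i|\big),\qquad i=1,2,
\]
each with multiplicity $d_i$. The condition $\tr T^2=1$ gives $\beta^{-2}=\frac{4n}{45}(1+O(1/n))$, which is the formula for $s_n$. Then $t_{1,\pm}=O(1/n)$ and $t_{2,\pm}=\pm n^{-1}+\sqrt5\,n^{-3/2}+O(n^{-2})$. All the assertions follow. \qed

\subsection{Estimates on the symmetric group}

For a transposition $\alpha$, put $\Delta_\alpha F(\sigma)=F(\alpha\sigma)-F(\sigma)$, and let $|\nabla F|^2=n^{-1}\sum_\alpha|\Delta_\alpha F|^2$. Multiplying by $\alpha$ on the right gives the same $|\nabla F|$. The spectral gap of random transpositions (Diaconis and Shahshahani, 1981) says that $\Var F\le\frac12\E|\nabla F|^2$. As in Aida and Stroock (1994), it implies, also for vector-valued $F$, that
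\begin{equation}\label{eq:poincare}
\|F-\E F\|_q\le C_q\big\||\nabla F|\big\|_q,\qquad q=2,4,8,\dots
\end{equation}
Indeed, let $f=|F-\E F|$, and apply the gap to $f^{q/2}$. By the symmetry $\sigma\leftrightarrow\alpha\sigma$, this gives $\|f\|_q^q\le\|f\|_{q/2}^q+C_q\|f\|_q^{q-2}\||\nabla F|\|_q^2$. Induction on $q$ proves \eqref{eq:poincare}.

Let $\Pi$ be the projection in $L^2(\cS_n)$ onto the functions of mean zero, and put $f_r=n^{r-1}g_r$. The $L^q$ norm of $f_r(\cdot,\tau)$ does not depend on $\tau$, and $\|T_{f_r}\|=O(1/n)$.

\begin{lemma}\label{lem:kernel}
For fixed $r,r',q$ and $a>0$, the following hold.
\begin{enumerate}
\item[(a)] $\|f_r\|_q=O(1)$.
\item[(b)] $\|\Pi T_{f_rf_{r'}}\|=O(n^{-1+a})$, where $f_rf_{r'}$ is the pointwise product.
\item[(c)] Pointwise, $|\Delta_\alpha g(\cdot,\tau)|\le Cn^{-1/2}$, and $|\nabla T\chi|\le Cn^{-1/2}\|\chi\|_2$ for every $\chi\in L^2(\cS_n)$.
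\end{enumerate}
\end{lemma}

\begin{proof}
Write $\hat X_i=X_i/|X_i|$ and $\pi=\tau\sigma^{-1}$. By \eqref{eq:schur} and induction, $f_r$ is a linear combination, with bounded coefficients, of the kernels
\[
\la\hat X_1,\hat Y_1^\pi\ra\quad\text{(type 1)},\qquad n\la\hat X_2,\hat Y_2^\pi\ra\quad\text{(type 2)},\qquad X,Y\in\{P,A\}.
\]
They all have mean zero. Type 1 kernels are bounded by $1$ and have $L^2$ norm $O(n^{-1/2})$. The entries of $A_2$ are bounded, and those of $P-P_2$ are $O(1/n)$. Hence each row of $\hat P_2$ and $\hat A_2$ has squared norm $O(1/n)$.

(a) There are three kernels of type 2 to consider. First, $\la P_2,P_2^\pi\ra$ differs by $O(1)$ from the number of edges of the path that $\pi$ maps to edges. A set of $k$ edges forming $j$ subpaths can be chosen in $O(n^j)$ ways, and it is mapped to edges with probability $O(n^{-k})$. Since $j\le k$, this number has bounded moments.

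Second, $\la P_2,A_2^\pi\ra=\la P,A_2^\pi\ra$ changes by $O(1)$ under a transposition. By \eqref{eq:poincare}, its $L^q$ norm is $O(\sqrt n)$.

Third, write $B=A_2$. The transposition $(a\,b)$ changes $\la B,B^\pi\ra$ by
\[
\sum_{c\ne a,b}(B_{ac}-B_{bc})\big(B_{\pi(b)\pi(c)}-B_{\pi(a)\pi(c)}\big).
\]
Given $\pi(a)$ and $\pi(b)$, this sum has mean zero and changes by $O(1)$ under a transposition of the other indices. Two applications of \eqref{eq:poincare} give $\|\la B,B^\pi\ra\|_q=O(n)$. This proves (a).

(b) Let $F$ be a product of two of the kernels above. By Plancherel's formula, $T_F$ has norm at most $\|F\|_2/\sqrt d$ on the isotypic component of an irreducible representation of dimension $d$. This is the quasirandomness bound of Gowers (2008). Only partitions of $n$ with first row at least $n-4$ occur in $F$. Apart from the trivial and the standard representation, they have dimension $d\gtrsim n^2$. By (a), it remains only to treat the standard representation.

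If one factor has type 1, H\"older's inequality gives $\|F\|_2=O(n^{-1/2+a})$, which suffices. Otherwise $F=n^2\la X,Y^\pi\ra\la X',Y'^\pi\ra$, where $X,Y,X',Y'\in V_2$ are unit vectors whose rows have squared norm $O(1/n)$. We claim that
\begin{equation}\label{eq:cond}
\E[F\mid\pi(a)=b]=\E F+O(1/n)\qquad\text{for all }a,b .
\end{equation}
After relabeling, we may take $a=b=n$. Under $\cS_{n-1}$, the space $V_2$ splits into two inequivalent absolutely irreducible parts. One consists of the matrices with zero last row and has dimension $d_2-(n-2)$. The other has dimension $n-2$. The matrix with zero last row and entries $X_{cd}+(X_{nc}+X_{nd})/(n-3)$, for distinct $c,d<n$, lies in the first part. Its squared distance from $X$ is $O(1/n)$, so the second component of $X$ has squared norm $O(1/n)$. The same holds for $Y$, $X'$ and $Y'$. Schur orthogonality on $\cS_{n-1}$ gives
\[
n^{-2}\E[F\mid\pi(n)=n]=\frac{\la X,X'\ra\la Y,Y'\ra+O(1/n)}{d_2-(n-2)}+\frac{O(n^{-2})}{n-2}.
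\]
Comparison with \eqref{eq:schur} proves \eqref{eq:cond}. Thus the Fourier coefficient of $F-\E F$ in the permutation representation is an $n\times n$ matrix with entries $O(n^{-2})$. Its norm is $O(1/n)$, as required.

(c) Recall that $\beta\asymp n^{-1/2}$. The matrix $P^\alpha-P$ has $O(1)$ nonzero entries. The matrix $A^\alpha-A$ is bounded and supported on two rows and the corresponding columns. These facts give the first bound.

For the second, let $\|\chi\|_2=1$. We have $T\chi(\sigma)=\beta(\la P^\sigma,U\ra+\la A^\sigma,U'\ra)$, where $U=\E_\tau[\chi(\tau)A^\tau]$ and $U'=\E_\tau[\chi(\tau)(P_1+P_2)^\tau]$. By \eqref{eq:schur},
\[
U_0=0,\qquad|U_1|^2\le Cn,\qquad|U_2|^2\le C,\qquad|U'|^2\le C/n .
\]
These bounds are invariant under relabeling, so we may take $\sigma$ to be the identity. Each entry of $P$ is changed by $O(n)$ transpositions. The matrix $P_1$ is changed only by the $O(n)$ transpositions that move $1$ or $n$. By the Cauchy--Schwarz inequality,
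\begin{gather*}
\sum_\alpha\la P^\alpha-P,U_2\ra^2\le Cn|U_2|^2,\qquad
\sum_\alpha\la P^\alpha-P,U_1\ra^2\le Cn|P_1|^2|U_1|^2,\\
\sum_\alpha\la A^\alpha-A,U'\ra^2\le Cn^2|U'|^2 .
\end{gather*}
Each right side is $O(n)$. Multiplying by $\beta^2/n$ proves (c).
\end{proof}

\subsection{A sampling lemma}

The next lemma is an iterated form of the sampling inequality of Rudelson (1999). Let $\mathcal T(x_1,\dots,x_k)$ be a function of $k$ permutations, with $k$ fixed, whose values are operators between finite-dimensional Hilbert spaces. It may depend on further independent randomness. Assume that its Frobenius norm at independent uniform arguments has $L^q$ norms at most $C_qp^C$. Assign each variable to the rows or to the columns. We form an operator by treating each variable in one of three ways:
\begin{itemize}
\item a \emph{frozen} variable is set equal to one uniform draw;
\item a \emph{sampled} variable ranges over at most $p$ uniform draws, with counting measure;
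\item an \emph{integrated} variable ranges over $\cS_n$, with $p$ times the uniform measure.
\end{itemize}
All draws are independent.

\begin{lemma}\label{lem:sample}
Let $b\ge p^{-C}$ be deterministic. Suppose that the operator has norm $O_\prec(b)$ whenever each variable is frozen or integrated. Then it has norm $O_\prec(b)$ when all variables are sampled. The same holds when all variables range over one common sample, provided that the entries with a repeated sample index are set to zero.
\end{lemma}

\begin{proof}
We induct on the number of sampled variables. Consider one of them, say a column variable, and condition on all other randomness. The operator is then a row of independent, identically distributed blocks $O_j$. The frozen and integrated versions of this variable give $\|O_j\|\prec b$ and $p\|\E O_jO_j^*\|\prec b^2$. We must show that $\|\sum_jO_jO_j^*\|\prec b^2$.

We use the matrix Chernoff bound of Tropp (2015, Theorem 7.2.1). If $S_j$ are independent and positive semidefinite, with $\|S_j\|\le R$ and $\sum_j\E S_j\preceq\Sigma$, then
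\[
\P\Big(\Big\|\sum_jS_j\Big\|\ge x\Big)\le2\,\frac{\tr\Sigma}{\|\Sigma\|}\Big(\frac{e\|\Sigma\|}x\Big)^{x/R}\qquad\text{for }x\ge\|\Sigma\|+R .
\]
Take $R=p^ab^2$, $x=p^aR$ and $S_j=O_jO_j^*\mathbf 1\{\|O_j\|^2\le R\}$. W.o.p.\ in the conditioning, we can choose $\Sigma$ with $R\le\|\Sigma\|\le2R$ and with trace polynomial in $p$. This proves the first assertion.

For the second, color the sample indices independently and uniformly with $k$ colors, and let the $i$th variable range over color $i$. The matrix with distinct indices is $k^k$ times the average of these decoupled matrices. The claim follows from the triangle inequality in $L^q$.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:norm} and \ref{prop:quad}}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
The entries of $K_r$ are $p^{-1/2}(\sqrt p/n)^{r-1}f_r(\sigma_j,\sigma_k)$, so Lemma \ref{lem:kernel}(a) gives the first claim. Apply Lemma \ref{lem:sample} to $f_r(x_1,x_2)$. With zero, one or two integrated variables, the norms are $O_\prec(1)$, $O(\sqrt p)$ and $O(p/n)$, respectively. All three are $O_\prec(\sqrt p)$.
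\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
(i) Let $\mathbf g=\sqrt p\,h$, viewed as a function of $\sigma_1$. Let $J$ be the matrix with rows $n^{-1/2}\Delta_\alpha\mathbf g^\top$. By Lemma \ref{lem:kernel}(c), we have $|\Delta_\alpha\mathbf g|\le C\sqrt{p/n}$ and $\|J\|_F\le C\sqrt p$. The columns of $J$ are indexed by the sample $(\sigma_j)_{j\ge2}$. By the same lemma, the frozen and integrated norms are $O(1)$ and $O(\sqrt{p/n})$. Lemma \ref{lem:sample} therefore gives $\|J\|\prec\sqrt{p/N}$.

Since $\E_1\mathbf g=0$ and $|\nabla(B\mathbf g)|\le\|J\|\|B\|_F$, inequality \eqref{eq:poincare} gives $|B\mathbf g|\prec\sqrt{p/N}\,\|B\|_F$. This is the first claim. We also have $|B\mathbf g|\prec\sqrt p\,\|B\|$. For $F=\mathbf g^\top B\mathbf g$, we have $\Delta_\alpha F=2\Delta_\alpha\mathbf g^\top B\mathbf g+\Delta_\alpha\mathbf g^\top B\Delta_\alpha\mathbf g$. Hence
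\[
|\nabla F|\le2\|J\||B\mathbf g|+C\sqrt{p/n}\,\|JB\|_F\prec\min\Big(\frac pN\|B\|_F,\ \frac p{\sqrt N}\|B\|\Big).
\]
Another application of \eqref{eq:poincare} proves (i).

(ii) Write $\phi_x=f_1(\cdot,x)$ and $\psi_x=f_r(\cdot,x)$. It suffices to show that the map
\[
B\mapsto\sum_{j,k\ge2}B_{jk}\,\Pi(\phi_{\sigma_j}\psi_{\sigma_k})\in L^2(\cS_n)
\]
has norm $O_\prec(1)$ with respect to the Frobenius norm. For the terms $j=k$, apply Lemma \ref{lem:sample} to $\Pi(\phi_x\psi_x)$. The frozen norm is $O(1)$. By Lemma \ref{lem:kernel}(b), the integrated norm is $\sqrt p\,\|\Pi T_{f_1f_r}\|\prec\theta$.

For the terms $j\ne k$, apply Lemma \ref{lem:sample} to $\Pi(\phi_x\psi_y)$, with two column variables. There are three cases.
\begin{itemize}
\item If both variables are frozen, the norm is $O(1)$.
\item If only $y$ is integrated, the norm is at most $\sqrt p$ times that of $\chi\mapsto\phi_xT_{f_r}\chi$. The part of this map on which $|\phi_x|\le p^a$ has norm $O(p^a/n)$. By Lemma \ref{lem:kernel}(a), the rest has Frobenius norm $O(p^{-D})$ for every $D$. So the norm is $O_\prec(\theta)$. The case where only $x$ is integrated is the same.
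\item If both are integrated, the operator times its adjoint is $p^2n^{-2}\Pi T_{f_2f_{2r}}\Pi$. By Lemma \ref{lem:kernel}(b), the norm is $O_\prec(pN^{-3/2})$.
\end{itemize}
Under \eqref{eq:range}, the last two norms are $O_\prec(p^{-\eps})$. This proves (ii).

(iii) Take $r=1$, and abbreviate $\phi_{\sigma_j}$ to $\phi_j$. With inner products taken in $L^2(\cS_n)$,
\[
p^2\Cov_1(h^\top Bh,h^\top B'h)=\sum_{j\ne k,\ l\ne m}B_{jk}B'_{lm}\,\mathcal C_{jk,lm},\qquad
\mathcal C_{jk,lm}=\big\la\Pi(\phi_j\phi_k),\Pi(\phi_l\phi_m)\big\ra .
\]
We first record two bounds. If $x$ is uniform and independent of $\chi$, and $\|\chi\|_4\le C$, then
\begin{equation}\label{eq:small}
\la\phi_x,\chi\ra\prec N^{-1/2},\qquad\la\phi_x^2-1,\chi\ra\prec N^{-1/2}.
\end{equation}
Both expressions have mean zero in $x$, so by \eqref{eq:poincare} it is enough to bound their gradients. For the first, this is Lemma \ref{lem:kernel}(c). For the second, the increment under $\alpha$ is $2\la\phi_{\alpha x}-\phi_x,\phi_x\chi\ra+O(1/n)$. At each point $x$, we apply Lemma \ref{lem:kernel}(c) to the fixed function $\phi_x\chi$.

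We now split the sum according to the overlap of $\{j,k\}$ and $\{l,m\}$.

If the two sets coincide, then $\mathcal C_{jk,lm}=\la\phi_j^2,\phi_k^2\ra-\la\phi_j,\phi_k\ra^2=1+O_\prec(N^{-1/2})$ by \eqref{eq:small}. These terms give $2\tr(BB')$, up to the allowed error.

If they are disjoint, apply Lemma \ref{lem:sample} to $\mathcal C$, with two row variables and two column variables. If some variable is integrated, the norm is $O_\prec(p^{-\eps})$, by the three cases in the proof of (ii). If all are frozen, the entry is $\la\phi_j,\phi_k\Pi(\phi_l\phi_m)\ra\prec N^{-1/2}$, by \eqref{eq:small}. So this part of $\mathcal C$ has norm $O_\prec(p^{-\eps})$.

If they share exactly one index, the symmetry of $B$ and $B'$ reduces the sum to $4\sum_j\sum_{k\ne m}B_{jk}B'_{jm}\mathcal C_{jk,jm}$. Fix $j$, and apply Lemma \ref{lem:sample} in the other two variables. The same estimates show that the matrix $(\mathcal C_{jk,jm})_{k\ne m}$, with zero diagonal, has norm $O_\prec(p^{-\eps})$. Summing over $j$ by the Cauchy--Schwarz inequality completes the proof.
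\end{proof}

\end{document}
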